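\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\WH}{W\!H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tU}{\widetilde{\mathbf{U}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title{An exact Gambaudo--Ghys formula over the Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the Witt-valued link invariant of Collinet and Guillot to a
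hermitian form over $\Z[t,t^{-1}]$, defined up to hyperbolic planes, for
which the Gambaudo--Ghys formula becomes an isometry. The lift is a
complete invariant of S-equivalence, and it is determined by the Burau
matrix of a braid, whatever the number of components of the closure. The
isometry, and the determination by the matrix, extend to coloured links.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that the formula of Gambaudo and
Ghys for the signature of a closed braid comes from an isometry between
hermitian forms over the integral Laurent polynomials. Hyperbolic planes
have to be added for the isometry to hold, but there is no need to pass
to a field, to remove a radical, or to work up to Witt equivalence.

Let us recall the formula. Write $\hat\beta$ for the closure of
$\beta\in B_n$, and $f(\beta)$ for its Levine--Tristram signature at a
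root of unity. It is proved in~\cite{GG} that, with suitable sign
conventions,
\[
 f(\beta\gamma)-f(\beta)-f(\gamma)
 =\tau(\Gamma_1,\Gamma_{r(\beta)},\Gamma_{r(\beta\gamma)})\,. \tag{*}
\]
Here $r$ is the Burau representation, $\Gamma_g$ is the graph of $g$, and
$\tau$ is the Maslov index. The right hand side is a version of Meyer's
cocycle~\cite{Mey}.

This has been generalized in two directions. Collinet and
Guillot~\cite{CG} solved (*) in the hermitian Witt ring $\WH(K)$ of a
field of characteristic other than $2$, with $t$ specialized to a value
other than $1$, and proved that the solution is a link invariant
$\Theta_K$. Bourrigan~\cite{Bou} related $\Theta_{\Q(t)}$ to the Witt
class of the rational Blanchfield pairing. In the other direction,
Cimasoni and Conway~\cite{CC} extended (*) to the multivariable
signatures of coloured braids and tangles, and Merz~\cite{Mer} enlarged
the range of their formula to all $\omega\in(S^1\setminus\{1\})^\mu$ at
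which the monodromy around the whole set of strands is non-trivial. All
these are identities between Witt classes over a field. A version over
$\Z[\frac12,t,t^{-1}]$, including colours, is announced in~\cite{CG}; we
know of no published account of it.

To state our result, fix a number $\mu\ge1$ of colours and put
\[
 \Lambda=\Z[t_1^{\pm1}]\quad(\mu=1),\qquad
 \Lambda=\Z[t_a^{\pm1},(1-t_a)^{-1}:1\le a\le\mu]\quad(\mu\ge2),
\]
with the involution $\bar t_a=t_a^{-1}$. Let $s_a=(1-t_a)^{-1}$, and
abbreviate $t=t_1$, $s=s_1$. By a \emph{form} we mean a hermitian matrix,
possibly degenerate, with entries in $s\Lambda$. (For $\mu=1$ the factor
$s$ is only a normalization: multiplying by $1-t$ gives a matrix over
$\Z[t^{\pm1}]$.) We write $Q\simeq Q'$, and say that $Q$ and $Q'$ are
\emph{stably equivalent}, if they become congruent over $\Lambda$ after
adding copies of the hyperbolic plane
$\Hyp=\left(\begin{smallmatrix}0&s\\ \bar s&0\end{smallmatrix}\right)$.

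For a colouring $c$ of $n$ strands, let $B_c$ be the group of braids
preserving $c$, and let $r$ be its reduced Burau--Gassner representation.
To $\beta,\gamma\in B_c$ we attach a \emph{Meyer form} $M(\beta,\gamma)$
of size $3(n-1)$. It is given in terms of $r(\beta)$ and $r(\gamma)$ by
the closed formula~\eqref{eq-meyer}.

\begin{thm}\label{thm-intro}
There is an invariant $\Theta(L)$ of oriented $\mu$-coloured links, with
values in the stable equivalence classes of forms, which has the
following properties.
\begin{enumerate}
\item For every colouring $c$ and all $\beta,\gamma\in B_c$,
\[
 \Theta(\widehat{\beta\gamma})\oplus-\Theta(\hat\beta)\oplus
 -\Theta(\hat\gamma)\;\simeq\;M(\beta,\gamma)\,. \tag{**}
\]
\item $\Theta(L)$ is represented by
$\sum_{\eps\in\{\pm1\}^\mu}\prod_a(1-t_a^{-\eps_a})^{-1}A^\eps$, where
the $A^\eps$ are the generalized Seifert matrices of a connected
C-complex for $L$. For $\mu=1$ this is $sA+\bar sA^\top$, with $A$ a
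Seifert matrix.
\item If $\beta,\beta'\in B_c$ and $r(\beta)=r(\beta')$, then
$\Theta(\hat\beta)=\Theta(\hat\beta')$.
\item For $\mu=1$, one has $\Theta(L)=\Theta(L')$ if and only if $L$ and
$L'$ have S-equivalent Seifert matrices.
\end{enumerate}
\end{thm}

The four parts appear in the text as Theorems~\ref{thm-main},
\ref{thm-seifert}, \ref{thm-burau} and~\ref{thm-lin}.

Stable classes form a monoid, not a group, and nothing is cancelled in
(**). For instance, when $\mu=1$ the matrix $(1-t)M(\beta,\gamma)$
presents the direct sum of the three integral Alexander modules. By (4),
formula (**) is then an S-equivalence of integer matrices, so it retains
every link invariant that can be read from a Seifert matrix. In this
sense it is the finest possible version of (*).

Specializing the variables gives back every $\Theta_K$. It also gives a
formula for the multivariable signature \emph{and nullity} of coloured
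braids at every point of $(S^1\setminus\{1\})^\mu$, including the points
excluded in~\cite{Mer}, where the formula with the classical Meyer
cocycle is false (\S\ref{subsec-sign}).

Parts (3) and (4) together say that \emph{the Burau matrix of any braid
determines the S-equivalence class of its closure}. When the closure is a
knot, this was suggested by Goldschmidt~\cite{Gol} and has just been
proved by Yanagida~\cite{Yan}, using the Blanchfield pairing and
Trotter's theorem~\cite{Tro}. Our argument applies to all links,
including those with vanishing Alexander polynomial, and (3) holds for
any number of colours.

We should also say what is not done here. We treat braids and not general
tangles. For $\mu\ge2$ the elements $1-t_a$ are inverted, and we prove no
analogue of (4).

Section~\ref{sec-back} develops the algebra, and
Section~\ref{sec-burau} applies it to the Burau--Gassner representation.
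Section~\ref{sec-ex} identifies $\Theta$ and discusses its
specializations. Section~\ref{sec-S} is about S-equivalence and proves
(3) and (4).

Several ideas are borrowed. The plan of solving (*) algebraically and
then checking the Markov moves is that of~\cite{CG}. Our main tool, the
\emph{node}, is an algebraic version of the operator nodes of Liv\v sic
and Brodskii~\cite{Bro}, and of the triangular Seifert matrices and
variation operators of Picard--Lefschetz theory. A chain-level Seifert
matrix which behaves well under concatenation of braids was studied by
Palmer~\cite{Pal}. Section~\ref{sec-S} adapts Higman's linearization
trick~\cite{Hig}, whose relevance to Seifert forms is explained by
Ranicki~\cite{Ran}, and Karoubi's argument for the homotopy invariance of
Witt groups~\cite{Kar}.

\section{Background material}\label{sec-back}

\subsection{The coloured braid groups}

A \emph{colouring} is a sequence $c\in\{1,\dots,\mu\}^n$, and $c^i$
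denotes $c$ with the entries $i$ and $i+1$ exchanged. We write
$\gamma\colon c\to c'$ for a braid whose strands carry the colours $c$ at
the start and $c'$ at the end. Words are read from left to right, and
$\sigma_i$ is a positive crossing. Coloured braids form a groupoid,
presented by the generators $\sigma_i\colon c\to c^i$ and the usual braid
relations. The group $B_c$ consists of the braids $c\to c$.

We use the coloured form of the theorems of Alexander and Markov
(see~\cite{Mur}, \cite{CE}). Every oriented coloured link is a closure,
and a family of maps $f_c$ defined on the groups $B_c$ comes from a link
invariant if and only if:
\begin{itemize}
\item[(M1)] $f_c(\gamma\beta\gamma^{-1})=f_{c'}(\beta)$ for
$\gamma\colon c\to c'$ and $\beta\in B_{c'}$;
\item[(M2)] $f_{c^+}(\beta\sigma_n^{\pm1})=f_c(\beta)$ for
$\beta\in B_c$, where $c^+=(c_1,\dots,c_n,c_n)$.
\end{itemize}
Such a family is called a \emph{Markov function}.

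\subsection{Hermitian forms}

Put $I=s\Lambda$, a free $\Lambda$-module of rank one inside the field of
fractions. Note that
\[
 \bar s_a=1-s_a=-t_as_a\,,
\]
so that $I$ is stable under the involution. We write $X^*=\bar X^\top$
and $\Tr x=x+\bar x$. A square matrix $X$ is determined by the function
$x\mapsto x^*Xx$, as one sees by evaluating at $x+y$ and $x+ty$. We shall
therefore describe forms as functions, of variables ranging over
$\Lambda^k$ or $I^k$. Congruence, that is, invertible change of
variables, is denoted by $\cong$.

A form is \emph{unimodular} if its matrix lies in $s\,GL_k(\Lambda)$.
This property is preserved by stable equivalence. We write $Q\simeq0$
when $Q$ is stably equivalent to the empty form.

\begin{lem}\label{lem-even}
A square matrix $X$ over $I$ with $X^*=\pm X$ can be written
$Y\pm Y^*$, with $Y$ over $I$.
\end{lem}

\begin{proof}
If $\mu\ge2$, take $Y=sX$. If $\mu=1$, it suffices to treat the diagonal
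entries. The elements $st^k$ are a $\Z$-basis of $I$, the involution
sends $st^k$ to $-st^{1-k}$, and $k\mapsto1-k$ has no fixed point.
\end{proof}

\begin{lem}[Elimination]\label{lem-elim}
Let $Q_0(x,y)$ be a form, with $y\in\Lambda^k$, and let $x\mapsto Lx$ be
a linear map with values in $\Lambda^k$. With $\lambda\in I^k$, one has
\[
 Q_0(x,y)+\Tr\lambda^*(y-Lx)\;\simeq\;Q_0(x,Lx)\,.
\]
\end{lem}

\begin{proof}
Put $y'=y-Lx$. By Lemma~\ref{lem-even}, there are linear maps $B,Y$ with
values in $I^k$ such that
$Q_0(x,y)=Q_0(x,Lx)+\Tr(Bx+Yy')^*y'$. With
$\lambda'=\lambda+Bx+Yy'$, the form becomes
$Q_0(x,Lx)+\Tr\lambda'^*y'$. The last term is a sum of $k$ hyperbolic
planes.
\end{proof}

\subsection{Nodes and Meyer forms}

Let $V=\Lambda^m$ and let $h$ be an anti-hermitian $m\times m$ matrix
over $I$, possibly degenerate. Choose $\psi$ over $I$ with
$h=\psi-\psi^*$.

A \emph{node} on $(V,h)$ is a pair $N=(E,T)$, where
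$E\colon\Lambda^k\to V$ is linear and $T\in s\,GL_k(\Lambda)$, such that
\begin{equation}\label{eq-node}
 T-T^*=E^*hE\,.
\end{equation}
It is \emph{isomorphic} to $(EP,P^*TP)$ for every $P\in GL_k(\Lambda)$.
Its \emph{variation} and its \emph{monodromy} are
\[
 v=ET^{-1}E^*\colon I^m\to V\,,\qquad g=1-vh\colon V\to V\,.
\]
Equation~\eqref{eq-node} gives $v^*-v=v^*hv$, whence $g^*hg=h$.

The \emph{product} of two nodes is
\[
 N_1N_2=\left((E_1\ \ E_2),\
 \begin{pmatrix}T_1&E_1^*hE_2\\0&T_2\end{pmatrix}\right).
\]
This operation is associative. The variation of $N_1N_2$ is
\begin{equation}\label{eq-var}
 v_1+v_2-v_1hv_2\,,
\end{equation}
so its monodromy is $g_1g_2$. We also put $N^{-1}=(E,-T^*)$, and
$g\cdot N=(gE,T)$ when $g$ is an isometry.

The matrix $U_N=T-E^*\psi E$ is hermitian. The \emph{closure} of $N$ is
the form
\[
 \cl(N)(p,\lambda)=p^*U_Np+\Tr\lambda^*Ep\,,\qquad
 p\in\Lambda^k,\ \lambda\in I^m.
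\]
Another choice of $\psi$ changes it by $\Tr(YEp)^*Ep$ for some $Y$
(Lemma~\ref{lem-even}), and this can be absorbed in $\lambda$. So
$\cl(N)$ is well defined up to congruence. If $E$ is onto with free
kernel, then $\cl(N)\simeq T|_{\ker E}$ by Lemma~\ref{lem-elim}.

Finally, let $v_1$ and $v_2$ be variations of nodes. Their \emph{Meyer
form} is the form in the variables $\xi_1,\xi_2,\lambda\in I^m$ given by
\begin{equation}\label{eq-meyer}
 M(v_1,v_2)=y_1^*\xi_1+y_2^*\xi_2+y_1^*hy_2-y^*\psi y+\Tr\lambda^*y\,,
\end{equation}
where $y_i=v_i\xi_i$ and $y=y_1+y_2$. It is hermitian because
$v_i^*-v_i=v_i^*hv_i$, and as above it does not depend on $\psi$ up to
congruence.

The following computation is the source of (**).

\begin{prop}\label{prop-meyer}
For any two nodes,
\[
 \cl(N_1N_2)\oplus-\cl(N_1)\oplus-\cl(N_2)\;\simeq\;M(v_1,v_2)\,.
\]
\end{prop}

\begin{proof}
Put $N=N_1N_2$, and write the left hand side as
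\[
 \Phi=\cl(N)(q+p,\lambda)-\cl(N_1)(q_1,\lambda_1)
 -\cl(N_2)(q_2,\lambda_2)\,,
\]
with $q=(q_1,q_2)$ and $p=(p_1,p_2)$. Let $x_i=E_iq_i$, $y_i=E_ip_i$ and
$y=y_1+y_2$. From the definitions,
\begin{align*}
 q^*U_Nq&=q_1^*U_{N_1}q_1+q_2^*U_{N_2}q_2-\Tr x_2^*\psi x_1\,,\\
 q^*U_Np&=q_1^*T_1p_1+q_2^*T_2p_2+x_1^*hy_2-(x_1+x_2)^*\psi y\,.
\end{align*}
Replace the variables $\lambda_1,\lambda_2$ by
\[
 \xi_1=\lambda_1-\lambda+\psi y-hy_2\,,\qquad
 \xi_2=\lambda_2-\lambda+\psi y+\psi x_1\,.
\]
Expanding $\Phi$, we obtain
\[
 \Phi=\cl(N)(p,\lambda)+\sum_{i=1,2}\Tr q_i^*(T_ip_i-E_i^*\xi_i)\,.
\]
The $i$-th term of the sum is
$\Tr(T_i^*q_i)^*(p_i-T_i^{-1}E_i^*\xi_i)$, and $T_i^*q_i$ is a free
variable with entries in $I$. By Lemma~\ref{lem-elim}, $\Phi$ is stably
equivalent to $\cl(N)(p,\lambda)$ evaluated at
$p_i=T_i^{-1}E_i^*\xi_i$. There $y_i=v_i\xi_i$ and
$p_i^*T_ip_i=y_i^*\xi_i$, which gives~\eqref{eq-meyer}.
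\end{proof}

\begin{lem}\label{lem-nodes}
Nodes have the following properties.
\begin{enumerate}
\item[(a)] $\cl(N_1N_2)\cong\cl(N_2N_1)$.
\item[(b)] If $N$ has zero variation, then $U_N$ is unimodular, and
$\cl(N'N)\cong\cl(N')\oplus U_N$ for every node $N'$.
\item[(c)] $NN^{-1}$ has zero variation, and $U_{NN^{-1}}\simeq0$.
\item[(d)] $N_1N_2$ is isomorphic to $(g_1\cdot N_2)N_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) With $x_i=E_ip_i$, the two forms differ by
$x_1^*hx_2-x_2^*hx_1=\Tr x_1^*h(x_1+x_2)$. This can be absorbed in
$\lambda$.

(b) We have $\det(1-T^{-1}E^*\psi E)=\det(1-v\psi)=1$, so $U_N$ is
unimodular. With $\xi=\lambda-\psi E'p'$, one finds
\[
 \cl(N'N)(p',p,\lambda)=\cl(N')(p',\lambda)+p^*U_Np+\Tr(Ep)^*\xi\,.
\]
Let $d=T^{-1}E^*\xi$. Then $Ed=0$ and $U_Nd=E^*\xi$, so the last two
terms add up to $(p+d)^*U_N(p+d)$. Take $p+d$ as a new variable.

(c) The node $NN^{-1}$ consists of $E'=(E\ \ E)$ and
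$T'=\left(\begin{smallmatrix}T&T-T^*\\0&-T^*\end{smallmatrix}\right)$.
The vector $(q,-q)$ is killed by $E'$, and $T'$ sends it to
$(T^*q,T^*q)$. Hence $T'^{-1}E'^*$ takes its values in $\ker E'$, and the
variation vanishes. Moreover the value of $U_{NN^{-1}}$ at $(q+p,-q)$ is
$p^*U_Np+\Tr(T^*q)^*p$. Apply Lemma~\ref{lem-elim}.

(d) Put $x_i=E_ip_i$ and $d=T_1^{-1}E_1^*hx_2$, so that
$E_1d=(1-g_1)x_2$. Let $p_1'=p_1+d$ and $x_1'=E_1p_1'$. Then
$g_1x_2+x_1'=x_1+x_2$. Next, $p_1^*T_1d=x_1^*hx_2$, while
by~\eqref{eq-node}
\[
 d^*T_1p_1'=(T_1d)^*p_1'+(E_1d)^*hx_1'=-(g_1x_2)^*hx_1'\,.
\]
Therefore
$p_1'^*T_1p_1'+(g_1x_2)^*hx_1'=p_1^*T_1p_1+x_1^*hx_2$, and
$(p_1,p_2)\mapsto(p_2,p_1')$ is the required isomorphism.
\end{proof}

Say that two nodes $N_1,N_2$ are \emph{equivalent} if they have the same
variation and $\cl(NN_1)\simeq\cl(NN_2)$ for every node $N$. By (a)
and~\eqref{eq-var}, this relation is compatible with products. By (b) and
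(c), the equivalence classes form a group $\tU(V,h)$, in which $N^{-1}$
is the inverse of $N$. The variation, the monodromy and the stable class
of the closure are well defined on this group. By (d),
\begin{equation}\label{eq-conj}
 N_1N_2N_1^{-1}=g_1\cdot N_2\quad\text{in }\tU(V,h)\,.
\end{equation}

\subsection{A presentation by twists}

A \emph{twist} in $B_c$ is an element $\gamma\sigma_i^k\gamma^{-1}$,
where $\gamma\colon c\to d$, and where $k=1$ if $d_i=d_{i+1}$ and $k=2$
otherwise. For one colour, the next statement is a known description of
$B_n$ (compare~\cite{KM}).

\begin{prop}\label{prop-pres}
The group $B_c$ is presented by one generator $[w]$ for each twist $w$,
and the relations $[w][w'][w]^{-1}=[ww'w^{-1}]$.
\end{prop}

\begin{proof}
Let $G_c$ be the group so presented, and let $\pi\colon G_c\to B_c$ be
the obvious map. We put $[1]=1$. For $g\in G_c$ one has
$g[w]g^{-1}=[\pi(g)w\pi(g)^{-1}]$. Conjugation by a coloured braid
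$c\to d$ identifies $G_d$ with $G_c$, so we may assume that $c$ is
non-decreasing.

For a rearrangement $d$ of $c$, let $\ell_d\colon c\to d$ be the positive
permutation braid in which strands of equal colour do not cross. Let
$k(a,b)$ be $0$, $1$ or $2$ according as $a<b$, $a=b$ or $a>b$. If
$d_i<d_{i+1}$, then $\ell_{d^i}=\ell_d\sigma_i$. It follows that in all
cases
\[
 u(d,i):=\ell_d\,\sigma_i\,\ell_{d^i}^{-1}
 =\ell_d\,\sigma_i^{k(d_i,d_{i+1})}\,\ell_d^{-1}\,,
\]
which is either $1$ or a twist. We claim that sending
$\sigma_i\colon d\to d^i$ to $[u(d,i)]$ respects the braid relations.

A word $\sigma_{i_1}\cdots\sigma_{i_l}$ starting at $d$ is sent to a
product $[u_1]\cdots[u_l]$. This equals $[u_l']\cdots[u_1']$, where
\[
 u_j'=(u_1\cdots u_{j-1})u_j(u_1\cdots u_{j-1})^{-1}
 =(\ell_d\sigma_{i_1}\cdots\sigma_{i_{j-1}})\,\sigma_{i_j}^{k_j}\,
 (\ell_d\sigma_{i_1}\cdots\sigma_{i_{j-1}})^{-1}
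\]
and $k_j$ is the value of $k$ at the $j$-th crossing. Conjugating by
$\ell_d$, we work in $G_d$. The commutation relations are now clear.

For the others, put $x=\sigma_i$, $y=\sigma_{i+1}$, $b=xyx^{-1}$ and
$b'=yxy^{-1}$. Put $p=k(d_i,d_{i+1})$, $q=k(d_i,d_{i+2})$ and
$m=k(d_{i+1},d_{i+2})$. The relation $xyx=yxy$ requires
\[
 [y^m][b^q][x^p]=[x^p][b'^q][y^m]\,.
\]
In the braid group we have $y^2by^{-2}=b'$, $x^2b'x^{-2}=b$ and
$yby^{-1}=x$. Moreover $y^2b^2=yx^2y$ commutes with $x$, and
$x^2b'^2=xy^2x$ commutes with $y$. We go through the cases.
\begin{itemize}
\item If $p=0$, then $q=0$ or $m=2$. The first case is trivial, and in
the second $[y^2][b^q]=[b'^q][y^2]$.
\item If $m=0$, then $q=0$ or $p=2$. The first case is trivial, and in
the second $[x^2][b'^q]=[b^q][x^2]$.
\end{itemize}
Otherwise $d_i\ge d_{i+1}\ge d_{i+2}$, and three possibilities remain for
$(p,q,m)$:
\begin{align*}
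 (1,1,1):&\quad [y][b][x]=[x][y][x]=[x][b'][y]\,,\\
 (p,2,2):&\quad [y^2][b^2][x^p]=[x^p][y^2][b^2]=[x^p][b'^2][y^2]\,,\\
 (2,2,1):&\quad [x^2][b'^2][y]=[y][x^2][b'^2]=[y][b^2][x^2]\,.
\end{align*}
This proves the claim.

We obtain a functor from our groupoid to $G_c$. It restricts to a
homomorphism $\theta\colon B_c\to G_c$ with $\pi\theta=\mathrm{id}$,
since $\ell_c=1$. The functor kills each $\ell_d$, which is a product of
crossings with $k=0$, so $\theta(u(d,i))=[u(d,i)]$.

Every twist $w=\gamma\sigma_i^k\gamma^{-1}$ is conjugate in $B_c$ to some
$u(d,i)$. Indeed, replacing $\gamma$ by $\gamma\sigma_i$ if necessary, we
may assume that $\gamma\colon c\to d$ with $d_i\ge d_{i+1}$, and then
$\gamma\ell_d^{-1}$ conjugates $u(d,i)$ to $w$. Hence $\theta(w)=[w]$.
Thus $\theta$ is onto, and it is the inverse of $\pi$.
\end{proof}

\section{The case of the Burau--Gassner representation}\label{sec-burau}

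\subsection{Definitions}

For a colouring $c$ of $n$ strands, let $\Omega_c$ be the lower
triangular matrix with diagonal $s_{c_1},\dots,s_{c_n}$ and with all
entries below the diagonal equal to $1$. Let
\[
 V_n=\{x\in\Lambda^n:x_1+\dots+x_n=0\}\,,
\]
with its basis $\delta_i=e_i-e_{i+1}$. All entries of
$\Omega_c+\Omega_c^*$ are equal to $1$. Hence the restriction $h_c$ of
$-\Omega_c$ to $V_n$ is anti-hermitian, with values in $I$.

\begin{lem}\label{lem-det}
One has $\det h_c=\pm\kappa\prod_is_{c_i}$, where
$\kappa=1-\prod_it_{c_i}$. In particular $\det h_c\ne0$.
\end{lem}

\begin{proof}
The vector with entries $x_i=t_{c_1}\cdots t_{c_{i-1}}(1-t_{c_i})$
satisfies $\Omega_cx=(1,\dots,1)^\top$ and $\sum x_i=\kappa$. In the
basis $\delta_1,\dots,\delta_{n-1},x$ over the field of fractions,
$\Omega_c$ is block triangular, so
$\kappa\bar\kappa\det\Omega_c=\bar\kappa\det(-h_c)$.
\end{proof}

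To $\sigma_i\colon c\to c^i$ we attach the matrix
\[
 \Sigma_i=1_{i-1}\oplus
 \begin{pmatrix}1-t_{c_i}&1\\ t_{c_i}&0\end{pmatrix}\oplus1_{n-i-1}\,.
\]
Direct multiplication shows that these matrices satisfy the braid
relations and preserve the sum of the coordinates, and that
$\Sigma_i^*\Omega_c\Sigma_i=\Omega_{c^i}$. Thus each
$\gamma\colon c\to d$ gives an isometry
$r(\gamma)\colon(V_n,h_d)\to(V_n,h_c)$, with
$r(\beta\gamma)=r(\beta)r(\gamma)$. This is our model of the reduced
Burau--Gassner representation. For $\beta\in B_c$ we put
\[
 v_\beta=(1-r(\beta))\,h_c^{-1}\,.
\]

Let $w=\gamma\sigma_i^k\gamma^{-1}$ be a twist, with
$\gamma\colon c\to d$ and $(d_i,d_{i+1})=(a,b)$. Define
\[
 N_w=(r(\gamma)\delta_i,\,-s_a)\ \text{ if }a=b\,,\qquad
 N_w=(r(\gamma)\delta_i,\,-s_as_b)\ \text{ if }a\ne b\,.
\]

\begin{lem}\label{lem-twist}
The pair $N_w$ is a node on $(V_n,h_c)$ with monodromy $r(w)$. Up to
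isomorphism it depends only on $w$.
\end{lem}

\begin{proof}
For the first assertion we may take $\gamma=1$. The row
$-\delta_i^*\Omega_c$ has entries $(\bar s_a,s_b)$ in positions $i,i+1$
and zeros elsewhere. So $\delta_i^*h_c\delta_i=1-s_a-s_b$, which equals
$T-\bar T$ in both cases. The monodromy is $1+\delta_i\,(-t_a,\,1)$ in
the first case and $1+\delta_i\,(-t_a(1-t_b),\,1-t_a)$ in the second,
where the rows again occupy positions $i,i+1$. These are the matrices of
$\sigma_i$ and $\sigma_i^2$.

Since $\det h_c\neq0$, the variation $ET^{-1}E^*$ is equal to $v_w$. The
vector $E$ belongs to a basis of $V_n$, so $v_w$ determines $E$ up to a
unit $u$. Replacing $E$ by $uE$ forces us to replace $T$ by $u\bar uT$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm-main}
There is a unique homomorphism $\tilde r\colon B_c\to\tU(V_n,h_c)$
sending each twist $w$ to $N_w$. The variation of $\tilde r(\beta)$ is
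$v_\beta$. The stable classes $f_c(\beta)=\cl(\tilde r(\beta))$ satisfy
\[
 f_c(\beta\gamma)\oplus-f_c(\beta)\oplus-f_c(\gamma)\;\simeq\;
 M(\beta,\gamma):=M(v_\beta,v_\gamma)\,,
\]
and the family $(f_c)$ is a Markov function.
\end{thm}

We write $\Theta(L)$ for the resulting invariant, so that
$\Theta(\hat\beta)=f_c(\beta)$.

\begin{proof}
By construction, $N_{\gamma w\gamma^{-1}}=r(\gamma)\cdot N_w$ for every
coloured braid $\gamma$. Together with~\eqref{eq-conj} and
Lemma~\ref{lem-twist}, this shows that the $N_w$ satisfy the relations of
Proposition~\ref{prop-pres}. So $\tilde r$ exists and is unique. The
monodromy of $\tilde r(\beta)$ is $r(\beta)$, hence its variation is
$v_\beta$. The displayed formula is Proposition~\ref{prop-meyer}.

To check the Markov conditions, write $\beta$ as a word in twists and
their inverses, and let $N$ be the corresponding product of nodes. For
(M1), the node of $\gamma\beta\gamma^{-1}$ is the image of $N$ under the
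isometry $r(\gamma)$, so it has the same closure.

For (M2), we have $V_{n+1}=V_n\oplus\Lambda\delta_n$, and $h_{c^+}$
restricts to $h_c$. The twists in the word keep the same nodes in
$B_{c^+}$. The closure of $NN_{\sigma_n}^{\pm1}$ has two more variables
than that of $N$: the variable $p$ of the new node, and a last coordinate
$\lambda_n$ of $\lambda$. The latter occurs only in the term
$\Tr\bar\lambda_np$. Lemma~\ref{lem-elim} allows us to set $p=0$, and
what remains is $\cl(N)$.
\end{proof}

\begin{rmk}
Divide the monoid of stable classes by the zero forms and by the forms
$Q\oplus-Q$. The result is a group, in which (**) takes the shape of (*).
The image of $f_c$ vanishes on twists, since $\cl(N_w)$ is stably a zero
form. It is the only solution with this property, because two solutions
differ by a homomorphism and twists generate $B_c$. This extends the
uniqueness statement of~\cite{CG}.
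\end{rmk}

\section{Examples and computations}\label{sec-ex}

\subsection{Seifert matrices}\label{subsec-seifert}

We recall some definitions from~\cite{CF}. A \emph{C-complex} for a
coloured link is a union $S$ of Seifert surfaces, one for each colour and
possibly disconnected, which meet only in clasps and have no triple
points. For $\eps\in\{\pm1\}^\mu$, the generalized Seifert form on
$H_1(S)$ is $A^\eps(x,y)=\lk(x^\eps,y)$, where $x^\eps$ is pushed off the
surface of colour $a$ in the direction $\eps_a$. For $\mu=1$, the matrix
$A=A^-$ is a Seifert matrix and $A^+=A^\top$.

For $i<j$ put
\[
 a_{ij}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,
 (\sigma_i\cdots\sigma_{j-2})^{-1}.
\]
Let $w_{ij}=a_{ij}$ if $c_i=c_j$, and $w_{ij}=a_{ij}^2$ otherwise. These
twists generate $B_c$: the $a_{ij}^2$ generate the pure braid group, and
the $a_{ij}$ with $c_i=c_j$ give the colour-preserving transpositions.
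Since $\Sigma_le_{l+1}=e_l$, the node of $w_{ij}$ has $E=e_i-e_j$.

A word of length $l$ in the $w_{ij}^{\pm1}$ gives a C-complex for its
closure, as follows (see~\cite{FKQ} for a related construction). Take
cylindrical coordinates $(u,\theta,\varrho)$ around the braid axis, with
$(\partial_u,\partial_\theta,\partial_\varrho)$ positively oriented. Seen
from outside, the strands are numbered along $u$ and run in the direction
of $\theta$, and in $a_{ij}$ the $i$-th strand passes in front of the
intermediate ones. Start with the discs $D_i=\{u=i,\ \varrho\le1\}$,
whose positive normal is $-\partial_u$. Choose angles
$0<\theta_1<\dots<\theta_l<\pi/2$. If the $k$-th letter is
$w_{ij}^{\pm1}$, join $D_i$ to $D_j$ near the half-plane
$\theta=\theta_k$, in the region $\varrho\ge1$. Use a half-twisted band
if $c_i=c_j$ and a clasp otherwise. By inserting cancelling letters, we
can make the resulting C-complex $S$ connected.

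\begin{thm}\label{thm-seifert}
For this connected C-complex,
\[
 \Theta(\hat\beta)\;\simeq\;
 \sum_\eps\prod_a(1-t_a^{-\eps_a})^{-1}A^\eps\,.
\]
\end{thm}

\begin{proof}
Let $(E,T)$ be the product of the nodes $(E_k,T_k)$ of the letters. Let
$\gamma_k$ be the arc in $S$ which runs from the centre of $D_j$ to the
centre of $D_i$ through the $k$-th band or clasp, near $\theta=\theta_k$.
Its boundary is $E_k=e_i-e_j$, and $S$ is homotopy equivalent to the
graph formed by these arcs. So $E$ is defined over $\Z$, it maps onto
$V_n$, and its kernel is $H_1(S)\otimes\Lambda$. Thus $\Theta(\hat\beta)$
is represented by the restriction of $T$ to this kernel.

The entries of $T$ are polynomials in $s_1,\dots,s_\mu$, of degree at
most one in each variable. For such a polynomial $P$, let $P(\eps)$ be
its value when $s_a=1$ for $\eps_a=-1$ and $s_a=0$ for $\eps_a=+1$.
Interpolation gives
$P=\sum_\eps\prod_a(1-t_a^{-\eps_a})^{-1}P(\eps)$. It remains to prove
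that $x^\top T(\eps)y=\lk(x^\eps,y)$ for $x,y\in H_1(S)$.

Project on the half-plane $\theta=\pi/4$, and count with signs the
crossings at which $y$ lies over $x^\eps$, that is, has the larger angle.
The pair $(\gamma_k^\eps,\gamma_{k'})$ contributes nothing if $k>k'$. If
$k<k'$, it contributes the intersection number of the projections of
$\gamma_k^\eps$ and $\gamma_{k'}$ in the half-plane oriented by
$(u,\varrho)$. For two arcs $X,Y$ with distinct endpoints on the axis,
this number is
\[
 X\cdot Y=-\sum_{p>q}\partial X(p)\,\partial Y(q)\,,
\]
as one checks on the possible orders of the four endpoints. The endpoint
$i$ is pushed to the right exactly when $\eps_{c_i}=-1$. So the
contribution is $-E_k^\top\Omega_c(\eps)E_{k'}$, which is the entry
$(k,k')$ of $T(\eps)$.

If $k=k'$, the contribution is an integer $d_k$ which depends only on the
two-string tangle $\gamma_k^\eps\cup\gamma_k$. It therefore depends only
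on the type and sign of the letter and on the relevant $\eps_a$. To
compute it, consider the two-strand word $ww$, where $w$ is a letter of
that type and sign, and the cycle $x=(1,-1)$. What we have proved gives
\[
 A^\eps(x,x)=2d_k-(T_k-\bar T_k)(\eps)\,.
\]
Hence $d_k=T_k(\eps)$ provided that
$A^\eps(x,x)=(T_k+\bar T_k)(\eps)$.

For $w=\sigma_1^{\pm1}$, the surface is a Hopf band with $A^\eps=\mp1$,
and $T_k+\bar T_k=\mp1$. For $w=\sigma_1^{\pm2}$, it is the standard
C-complex of the $(2,\pm4)$ torus link, for which
$A^{++}=A^{--}=\mp1$ and $A^{+-}=A^{-+}=0$ (see~\cite[\S2.2]{CC}). These
are the values of $T_k+\bar T_k=\mp(s_as_b+\bar s_a\bar s_b)$.
\end{proof}

\subsection{Signatures}\label{subsec-sign}

Let $\omega\in(S^1\setminus\{1\})^\mu$. For a connected C-complex, the
multivariable signature $\sigma_L(\omega)$ and nullity $\eta_L(\omega)$
are those of the matrix
$H(\omega)=\sum_\eps\prod_a(1-\bar\omega_a^{\eps_a})A^\eps$,
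see~\cite{CF}. At $t_a=\omega_a$, the form of Theorem~\ref{thm-seifert}
is a positive multiple of $H(\omega)^\top$. Therefore (**) yields:

\begin{cor}
For all $\beta,\gamma\in B_c$ and all $\omega\in(S^1\setminus\{1\})^\mu$,
\begin{align*}
 \sigma_{\widehat{\beta\gamma}}(\omega)-\sigma_{\hat\beta}(\omega)
 -\sigma_{\hat\gamma}(\omega)&=\sign M(\beta,\gamma)(\omega)\,,\\
 \eta_{\widehat{\beta\gamma}}(\omega)+\eta_{\hat\beta}(\omega)
 +\eta_{\hat\gamma}(\omega)&=\dim\ker M(\beta,\gamma)(\omega)\,.
\end{align*}
\end{cor}

When $\prod_i\omega_{c_i}\ne1$, the matrix $h_c(\omega)$ is invertible by
Lemma~\ref{lem-det}. The Meyer form then reduces to Meyer's classical
one, which is~\eqref{eq-classical} below. This is the range covered
by~\cite{Mer}.

Outside that range the classical cocycle gives the wrong answer. Take
$c=(1,2)$, $\beta=\gamma=\sigma_1^2$ and $\omega_1\omega_2=1$. Then
$r(\beta)=t_1t_2$ specializes to $1$, and $h_c$ to $0$. The variation
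$v_\beta=-(1-t_1)(1-t_2)$ survives, however, and
$M(\beta,\beta)\simeq\langle-s_1s_2-\bar s_1\bar s_2\rangle$ specializes
to a form of signature $-1$.

\subsection{The case of a field}

Let $\mu=1$. Let $K$ be a field with involution, of characteristic other
than $2$, and let $\Lambda\to K$ be a homomorphism compatible with the
involutions which does not send $t$ to $1$. Write $[Q]_K\in\WH(K)$ for
the Witt class of the non-degenerate part of $Q\otimes K$.

\begin{prop}
The invariant of~\cite{CG} is
$\Theta_K(L)=\langle-2\rangle\cdot[\Theta(L)]_K$.
\end{prop}

\begin{proof}
We recall the setting of~\cite[\S3]{CG}. The group $B_n$ acts on $K^d$
through the matrices $\Sigma_i$, for some $d\ge n$. It preserves the
non-degenerate form $x^*Hy$, where $H$ is the anti-hermitian matrix with
zero diagonal and with entries $1-t$ below the diagonal. The map
$\beta\mapsto\Theta_K(\hat\beta)$ is the unique solution of (*) which
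vanishes on the $\sigma_i$.

Put $\nu=(1-t)(1-\bar t)$ and $h=-H/\nu$. This is a matrix over $I$ which
restricts to $h_c$ on $V_n$. The row $\delta_i^*h$ has entries
$(\bar s,s)$ in positions $i,i+1$ and zeros elsewhere. Hence
$(\delta_i,-s)$ is a node on $(\Lambda^d,h)$ with monodromy $\Sigma_i$.
Enlarging $V_n$ to $\Lambda^d$ only adds zero forms to closures. By
Proposition~\ref{prop-meyer}, the coboundary of
$\beta\mapsto[\Theta(\hat\beta)]_K$ is therefore $[M(v_1,v_2)]_K$,
computed on $\Lambda^d$.

Over $K$ we may put $\xi_i=hx_i$, so that $y_i=(1-g_i)x_i$. Eliminating
$\lambda$, we see that $M(v_1,v_2)$ is Witt equivalent to
\begin{equation}\label{eq-classical}
 y_1^*h(x_1-x_2-y_1)\quad\text{on the subspace }y_1+y_2=0\,.
\end{equation}

On the other hand, $\tau(\Gamma_1,\Gamma_{g_1},\Gamma_{g_1g_2})$ is
defined in~\cite{CG} by a form whose value at the triple
$(z_0,z_0)$, $(z_1,g_1z_1)$, $(z_2,g_1g_2z_2)$ is
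\[
 \Tr\big[z_0^*H\big((g_1-1)z_1-(g_1g_2-1)z_2\big)
 +z_1^*H(g_2-1)z_2\big]\,.
\]
Put $x_1=z_1-g_2z_2$ and $x_2=-z_2$. The first term is
$-\Tr z_0^*H(y_1+y_2)$, so eliminating $z_0$ imposes $y_1+y_2=0$. On this
subspace $(g_2-1)z_2=-y_1$ and $z_1=x_1-x_2-y_1$. What remains is
$\Tr y_1^*H(x_1-x_2-y_1)$, that is, $-2\nu$ times~\eqref{eq-classical}.
As $\nu$ is a norm, $\langle-2\rangle\cdot[\Theta(\hat\beta)]_K$
solves~(*). It vanishes on the $\sigma_i$, and the result follows.
\end{proof}

For the trefoil $\widehat{\sigma_1^3}$ we find
$\Theta\simeq\left(\begin{smallmatrix}-1&\bar s\\
s&-1\end{smallmatrix}\right)$. Hence
$\Theta_{\Q(t)}=\langle2,-2(t-1+t^{-1})\rangle$, in agreement
with~\cite{CG}.

More generally, let $A$ be a Seifert matrix of size $2g$ for a knot, and
let $\Delta=t^{-g}\det(A-tA^\top)$ be its Alexander--Conway polynomial.
Then $(-1)^g\det(sA+\bar sA^\top)=(s\bar s)^g\Delta$. So the signed
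determinant of $\Theta_{\Q(t)}$ is $\Delta$ modulo norms, as conjectured
in~\cite[\S4.3]{CG}. We regard this as a by-product, since the comparison
over $\Q(t)$ goes back to Bourrigan.

\section{Results related to S-equivalence}\label{sec-S}

\subsection{Linearization}\label{subsec-lin}

In this subsection $\mu=1$. Recall that \emph{S-equivalence} of square
integer matrices is generated by congruence over $\Z$ and by the
enlargements
\begin{equation}\label{eq-enl}
 A\longmapsto\begin{pmatrix}A&\xi&0\\0&0&1\\0&0&0\end{pmatrix},\qquad
 A\longmapsto\begin{pmatrix}A&0&0\\ \eta&0&0\\0&1&0\end{pmatrix}.
\end{equation}
The Seifert matrices of the connected Seifert surfaces of a link are all
S-equivalent \cite[Theorem~8.4]{Lic}. Put $Q_A=sA+\bar sA^\top$, so that
$Q_A(x)=\Tr(s\,x^*Ax)$.

\begin{thm}\label{thm-lin}
The map $A\mapsto Q_A$ induces a bijection from S-equivalence classes of
square integer matrices to stable equivalence classes of forms. In
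particular, $\Theta$ is a complete invariant of S-equivalence.
\end{thm}

\begin{proof}
The last variable of an enlargement can be eliminated by
Lemma~\ref{lem-elim}, which gives back $Q_A$. So the map is well defined.
We construct its inverse, to be called $\Lin$.

Consider forms in the variables $x_1,\dots,x_m$, and call the $t^jx_i$
\emph{monomials}. A formal integer combination $\sum a_{uw}(u,w)$ of
pairs of monomials is an \emph{expression} for the form
$\sum a_{uw}\Tr(s\bar uw)$. By Lemma~\ref{lem-even}, every form has an
expression. We claim that two expressions for the same form differ by a
combination of the elements
\begin{equation}\label{eq-rel}
 (u,w)+(w,tu)\,.
\end{equation}
Indeed, $(u,w)\mapsto s\bar uw$ maps the group of expressions onto the
group of all $m\times m$ matrices $Y$ over $I$. The kernel is generated
by the elements $(u,w)-(tu,tw)$, each of which is a difference of two
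elements~\eqref{eq-rel}. By Lemma~\ref{lem-even}, the matrices with
$Y+Y^*=0$ are those of the shape $Z-Z^*$. For $Z=s\bar uw$, the matrix
$Z-Z^*$ is the image of~\eqref{eq-rel}, since $\bar s=-ts$. This proves
the claim.

Given an expression for $Q$, choose for each $i$ a non-empty finite
interval $J_i\subset\Z$, so that the \emph{window}
$X=\{t^jx_i:j\in J_i\}$ contains all the monomials which occur. Take one
new variable $y_u$ for each $u\in X$, and one variable $\lambda_u$
whenever both $u$ and $tu$ are in $X$. Let $A$ be the integer matrix of
the bilinear form
\[
 \sum a_{uw}\,y_uy_w'+\sum_u(y_u\lambda_u'+\lambda_uy_{tu}')\,.
\]
Then
\[
 Q_A=\sum a_{uw}\Tr(s\bar y_uy_w)
 +\sum_u\Tr s\bar\lambda_u(y_{tu}-ty_u)\,.
\]
Eliminating the $\lambda_u$ gives $Q_A\simeq Q$.

The S-equivalence class of $A$ depends only on $Q$. Indeed, lengthening
one interval by one step, upwards or downwards, performs the first or the
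second enlargement in~\eqref{eq-enl}. Once the window contains $u$, $tu$
and $w$, adding~\eqref{eq-rel} to the expression amounts to the integral
change of variables $\lambda_u\mapsto\lambda_u+y_w$. We denote this class
by $\Lin(Q)$. Taking $J_i=\{0\}$ shows that $\Lin(Q_A)$ is the class of
$A$.

It remains to see that $\Lin$ is constant on stable classes. Adding
$\Hyp$ to $Q$ adds
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to $A$, which
is an enlargement. Replacing $x_i$ by $tx_i$ only relabels the monomials.
For a change of variables $P\in GL_m(\Z)$, take all the $J_i$ equal. For
each $j$, apply $P$ to the vector $(y_{t^jx_i})_i$ and $(P^\top)^{-1}$ to
the vector $(\lambda_{t^jx_i})_i$. This is a congruence which preserves
the second sum in the definition of $A$, and turns the first into an
expression for $P^*QP$.

Thus $\Lin$ is invariant under the group generated by $GL_m(\Z)$ and the
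diagonal matrices with entries $t^j$. This group contains all elementary
matrices over $\Lambda$. By Higman's theorem~\cite{Hig} that the
Whitehead group of $\Z$ is trivial, it contains any given invertible
matrix over $\Lambda$ once a large enough identity block is added. Such a
block is supplied by adding hyperbolic planes to $Q$.

The last assertion now follows from Theorem~\ref{thm-seifert}.
\end{proof}

\begin{rmk}
Over a field of characteristic other than $2$, a hermitian matrix can be
diagonalized, so it is congruent to its transpose. Hence no $\Theta_K$
distinguishes a knot from its reverse. The invariant $\Theta$ can do so.
Take a knot with Seifert matrix
$A=\left(\begin{smallmatrix}5&2\\1&11\end{smallmatrix}\right)$. Since
$\det A=53$ is prime, an S-equivalence between $A$ and $A^\top$ would
imply a congruence, by a theorem of Trotter~\cite{Tro}. But the only
integral automorphisms of $5x^2+3xy+11y^2$ are $\pm1$, so there is none.
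\end{rmk}

\subsection{Unimodular forms}

\begin{prop}\label{prop-unimod}
For $\mu=1$, every unimodular form is stably equivalent to the empty
form.
\end{prop}

\begin{proof}
By Theorem~\ref{thm-lin} we may assume that the form is
$Q_A=s(A-tA^\top)$, with $A$ of size $m>0$. The polynomial
$\det(A-tA^\top)$ is a monomial $\pm t^j$, and its coefficients in
degrees $0$ and $m$ are both $\pm\det A$. Hence $\det A=0$.

Choose a primitive integer vector $y$ with $Ay=0$. Since $A-A^\top$ is
invertible over $\Z$, the row $y^\top A=y^\top(A-A^\top)$ is primitive,
and it vanishes on $y$. In a suitable basis ending with $y$, the last
column of $A$ is therefore zero and the last row is $(0,\dots,0,1,0)$.
Eliminating the last variable gives $Q_A\simeq Q_{A'}$ with $A'$ of size
$m-2$. We conclude by induction.
\end{proof}

For $\mu\ge2$ this fails, since $\langle1\rangle$ is unimodular. We have
the following substitute.

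\begin{prop}\label{prop-homotopy}
For $\mu\ge2$, every unimodular form is stably equivalent to the form
obtained from it by setting all the $t_a$ equal to $t$.
\end{prop}

\begin{proof}
We specialize one variable at a time. Let $j\ge2$, let
$R=\Z[t_a^{\pm1},s_a:a<j]$, and let
$R'=R[t_j^{\pm1},s_j]=R[s_j,s_j^{-1},\bar s_j^{-1}]$. We show that a
unimodular form $U$ over $R'$ is stably equivalent to its specialization
at $s_j=s$.

After multiplying the variables by a power of $1-t_j$, the entries of $U$
lie in $R[t_j^{\pm1}]$. Since $U=s_jU+(s_jU)^*$, it has an expression as
in \S\ref{subsec-lin}, with $t_j,s_j$ in place of $t,s$ and with
coefficients $a_{uw}\in R$. The construction given there shows that
$U\simeq s_jA+\bar s_jA^*$ for some matrix $A$ over $R$. Stable
equivalences specialize, so we may assume that $U$ is this form, of size
$m$ say. Its specialization $B=sA+\bar sA^*$ is invertible over $R$, and
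\[
 U=B(1+Y)\,,\qquad Y=(s_j-s)X\,,\qquad X=B^{-1}(A-A^*)\,.
\]
With respect to $B$, the operator $X$ is anti-self-adjoint and $Y$ is
self-adjoint.

The polynomial $\det(1+Y)\in R[s_j]$ is a unit of $R'$, and it equals $1$
at $s_j=s$. It is therefore a product of powers of
\[
 s_j/s=1+(s_j-s)s^{-1}\quad\text{and}\quad
 \bar s_j/\bar s=1-(s_j-s)\bar s^{-1}.
\]
So the characteristic polynomial of $X$ splits, with roots among $0$,
$s^{-1}$ and $-\bar s^{-1}$. The differences of these three elements are
units of $R$, because $s^{-1}+\bar s^{-1}=(s\bar s)^{-1}$. Hence
$R^m=P_0\oplus P_+\oplus P_-$ is the sum of the corresponding generalized
eigenspaces. The eigenspaces for $\lambda$ and $\lambda'$ are
$B$-orthogonal unless $\lambda'=-\bar\lambda$. Thus $P_+$ and $P_-$ are
isotropic, and orthogonal to $P_0$.

There is a power series $F=1+F_1z+F_2z^2+\cdots$ over $R$ with
$\bar FF=1+z$, where the bar acts on the coefficients. Indeed, the
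equation in degree $k$ reads $F_k+\bar F_k=b_k$, where $b_k=\bar b_k$
depends on the earlier coefficients, and we may take $F_k=sb_k$.

Now extend scalars to $R'$. Let $G$ act as $F(Y)$ on $P_0$, where $Y$ is
nilpotent, as $1+Y$ on $P_+$, and as the identity on $P_-$. Then $G$ is
invertible and $G^*BG=B(1+Y)=U$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm-burau}
For every $\mu$ and every colouring $c$, the class $\Theta(\hat\beta)$ of
a braid $\beta\in B_c$ depends only on the matrix $r(\beta)$.
\end{thm}

\begin{proof}
Suppose that $r(\beta)=1$, and let $N$ be a node representing
$\tilde r(\beta)$. Its variation is zero. By Lemma~\ref{lem-nodes}(b),
\[
 \Theta(\widehat{\gamma\beta})\simeq\Theta(\hat\gamma)\oplus U_N
 \quad\text{for all }\gamma\in B_c\,,
\]
and $U_N$ is unimodular. It suffices to show that $U_N\simeq0$. For
$\mu=1$ this is Proposition~\ref{prop-unimod}.

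Let $\mu\ge2$. Setting all $t_a=t$, we see that $\beta$ is in the kernel
of the Burau representation. Setting $t=1$, we see that it is a pure
braid. Write it as a word in the $a_{ij}^{\pm2}$, and let $l_{ij}$ be the
total exponent of $a_{ij}^2$.

We first check that $l_{ij}=0$. With one colour, the variation of
$a_{ij}^{\pm2}$ is congruent to $\mp(1-t)^2(e_i-e_j)(e_i-e_j)^\top$
modulo $(1-t)^3$. Since $h_c$ has entries in $(1-t)^{-1}\Z[t^{\pm1}]$,
formula~\eqref{eq-var} shows that variations of pure braids add up modulo
$(1-t)^3$. Hence $\sum l_{ij}(e_i-e_j)(e_i-e_j)^\top=0$, and all the
$l_{ij}$ vanish.

Take for $N$ the product of nodes given by our word, in which $a_{ij}^2$
counts as two twists if $c_i=c_j$ and as one twist otherwise. Let $N^0$
be its specialization at $t_a=t$. Let $N^1$ be the node of the same word
for a single colour, in which each $a_{ij}^2$ counts as two twists. We
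compare $N^0$ and $N^1$ over $\Z[t^{\pm1},s]$. Note that, for a node of
zero variation, $U_N$ is the quotient of $\cl(N)$ by its radical, so it
does not depend on $\psi$ up to congruence.

Put $\delta=e_i-e_j$. The node $(\delta,-s)(\delta,-s)$ has
$T=\left(\begin{smallmatrix}-s&\bar s-s\\0&-s\end{smallmatrix}\right)$.
In the basis $(\bar s,s)$, $(1,-1)$, it becomes the product of
$(\delta,-s^2)$ and $(0,-1)$. The first factor is the specialization of
the node of $a_{ij}^2$ for $c_i\ne c_j$. The second has $E=0$, so it
splits off any product as an orthogonal summand. For $a_{ij}^{-2}$ we get
the summand $(0,1)$ in the same way. Since the $l_{ij}$ vanish, the two
kinds of summand occur equally often. Therefore
\[
 U_{N^1}\cong U_{N^0}\oplus\langle1,-1\rangle^{\oplus k}
\]
for some $k$.

Now $\langle1,-1\rangle\simeq0$ by Lemma~\ref{lem-elim}, as
$|q+p|^2-|q|^2=|p|^2+\Tr\bar qp$. Moreover $U_{N^1}\simeq0$ by the case
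$\mu=1$. Hence $U_{N^0}\simeq0$, and
Proposition~\ref{prop-homotopy} gives $U_N\simeq0$.
\end{proof}

\begin{cor}
Two braids in $B_n$ with the same reduced Burau matrix have closures with
S-equivalent Seifert matrices. In particular, the closure of a braid in
the kernel of the Burau representation is S-equivalent to the
$n$-component unlink. \qed
\end{cor}

\end{document}
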